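\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{Reconstruction Codes for Three Deletions or Insertions: Optimal Redundancy from Three Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(n,q,N;\mathcal{B})$ be the least redundancy of a $q$-ary code of length $n$ in which any $N$ distinct members of the error ball $\mathcal{B}(\bm{x})$ identify the codeword $\bm{x}$. We study this quantity for the $t$-deletion ball $\mathcal{D}_t$ and the $t$-insertion ball $\mathcal{I}_t$ over an arbitrary fixed alphabet. Our results are the following.
\begin{itemize}
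\item For three deletions or three insertions, we prove that $\rho=(2+o(1))\log n$ whenever $3\le N\le n/4$. Thus three reads already attain the sphere-packing bound, and to first order a linear number of reads does no better. Earlier results gave the coefficient $5$ for $N\le 20$ and the coefficient $3$ for larger constant $N$.
\item For every $t\ge2$, we prove the upper bounds $(2t-2+o(1))\log n$ for two reads and $(2t-3+o(1))\log n$ for three reads. For $t=3$ and two reads, we lower the bound to $(3+o(1))\log n$.
\item For $w\in\{3,4,5\}$, we show that redundancy $(w-2+o(1))\log n$ suffices to exclude all pairs of codewords that differ by a bounded number of edits confined to $w$ short windows.
\end{itemize}
The proofs synchronize nearby sequences by a random reference sequence. They then apply a hash function whose weights are integer polynomials, so that each error pattern can be examined at a real point suited to it.
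\end{abstract}

\section{Introduction}

A decoder that sees several noisy copies of a codeword should need less redundancy than one that sees a single copy. The \emph{reconstruction codes} of Cai et al. \cite{Cai} and Chrisnata et al. \cite{Chrisnata}, which build on the model of Levenshtein \cite{Lev01}, make this question precise. Given an error ball function $\mathcal{B}$, one asks for a large set of $q$-ary sequences of length $n$ in which any two error balls share fewer than $N$ elements. The least redundancy of such a set is denoted by $\rho(n,q,N;\mathcal{B})$. We are interested in its leading term when $\mathcal{B}$ is the $t$-deletion ball $\mathcal{D}_t$ or the $t$-insertion ball $\mathcal{I}_t$. Three lines of earlier work bear on this question.

The first line designs codes for a given number of reads. For $t=1$ the answer is known up to an additive constant \cite{Cai,Chrisnata}. For $t=2$, after the binary results of \cite{Chrisnata,Sun23,Ye}, Sun and Ge \cite{SunGe} obtained the coefficients $3,3,2,1$ of $\log n$ for $N=2,3,4,5$ over every alphabet. They also proved that
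\begin{equation}\label{eq:connection}
\rho(n,q,N;\mathcal{D}_t)\le\rho(n,q,N;\mathcal{I}_t)
\end{equation}
for all parameters \cite[Theorem 1]{SunGe}. These constructions rest on a classification of confusable pairs that is specific to two errors. Three deletions were studied in \cite{Zhang}, with a number of reads that grows with $n$.

The second line bounds the intersection of two balls in terms of the distance between their centers \cite{Lev01,Sala,Gabrys,Pham}. In particular, Sala et al. \cite{Sala} proved that, for $t\ge\ell\ge1$, distinct codewords of an $(\ell-1)$-insertion correcting code satisfy
\begin{equation}\label{eq:Sala}
|\mathcal{I}_t(\bm{x})\cap\mathcal{I}_t(\bm{y})|\le\frac{(q-1)^{t-\ell}\binom{2\ell}{\ell}}{(t-\ell)!}n^{t-\ell}+O(n^{t-\ell-1}).
\end{equation}
Hence $\binom{2t}{t}+1$ reads allow one to use a code for $t-1$ errors in place of a code for $t$ errors.

The third line concerns these error-correcting codes, that is, the case $N=1$. Levenshtein \cite{Lev66} placed their optimal redundancy between $t\log n-O(1)$ and $2t\log n+O(1)$. The coefficient $2t$ is attained efficiently in \cite{GH} for $t=2$ and in \cite{GSY} for all $t$. Recently, En Gad \cite{EnGad} lowered the existential coefficient to $2t-1$. For three errors, the best bounds that we know of are therefore
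\begin{equation}\label{eq:old}
\rho(n,q,N;\mathcal{I}_3)\le
\begin{cases}
5\log n+O(\log\log n),&\text{if }N\le20;\\
3\log n+O(\log\log n),&\text{if }N\ge21\text{ is a constant}.
\end{cases}
\end{equation}

Our main contribution is to replace both coefficients in (\ref{eq:old}) by the optimal value $2$, as soon as $N\ge3$. The argument has three steps.
\begin{itemize}
\item Two typical sequences that three reads cannot distinguish differ in at most $2t-2$ short windows. The windows may together contain as many as $2t$ edits, so a code for $t-1$ deletions does not exclude such pairs.
\item At a cost of $o(\log n)$ bits, nearby sequences can be made to share a reference sequence. Relative to it, every window becomes a burst of two adjacent substitutions over a polylogarithmic alphabet.
\item Any four such bursts can be detected by a hash of $(2+o(1))\log n$ bits.
\end{itemize}
The second step combines the exponential mechanism of McSherry and Talwar \cite{MT} with correlated sampling \cite{KT,Holenstein}. The third step uses the spheres of Behrend \cite{Behrend} together with a parabola, a combination that goes back to Ruzsa \cite{Ruzsa}. The closest result to it is due to Yekhanin \cite{Yekhanin}, who, building on \cite{YD}, used a geometric restriction to obtain codes of Hamming distance $d\ge4$ with redundancy coefficient $d-3$ over every fixed alphabet. Four bursts can change eight symbols, so that result alone would give the coefficient $6$. To pay for each burst only once, we label the positions by a Gray code on a product of spheres, and we weight the symbols by polynomials.

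Section \ref{sec:notation} fixes the notation and states the results. Sections \ref{sec:windows}, \ref{sec:bursts} and \ref{sec:hash} carry out the three steps. Section \ref{sec:main} combines them and proves the matching lower bound.

\section{Notations and Problem Statement}\label{sec:notation}

\subsection{Basic Notations}

We write $[i,j]=\{i,i+1,\ldots,j\}$ and $\Sigma_q=[0,q-1]$, and we let $\Sigma_q^*$ be the set of all finite sequences over $\Sigma_q$. Logarithms have base $2$. The parameters $q,t,w,\varepsilon$ are fixed, implied constants may depend on them, and $n$ is sufficiently large. Throughout,
\[
k=\lceil3\log n\rceil,\qquad R=\lceil\log n\rceil^2 .
\]
A sequence in $\Sigma_q^n$ is \emph{repeat-free} if its substrings of length $k$ are pairwise distinct. Two given substrings of length $k$ of a uniformly random sequence agree with probability $q^{-k}$, even when they overlap. So all but a $1/n$ fraction of $\Sigma_q^n$ is repeat-free.

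An \emph{alignment} of two sequences is an order-preserving matching between equal symbols. Its \emph{cost} is the total number of unmatched symbols. The least cost is the Levenshtein distance $d_L$, which counts insertions and deletions. A substring is \emph{intact} in an alignment if its symbols are matched to consecutive symbols of the other sequence. We will use two immediate properties of an alignment of cost $e$:
\begin{itemize}
\item the positions of two matched symbols differ by at most $e$;
\item among disjoint substrings of one sequence, at most $e$ fail to be intact.
\end{itemize}

\begin{definition}
Distinct sequences $\bm{x},\bm{y}\in\Sigma_q^n$ \emph{differ in $w$ windows} if, for some $m\le w$,
\begin{equation}\label{eq:windows}
\bm{x}=\bm{u}_0\bm{a}_1\bm{u}_1\cdots\bm{a}_m\bm{u}_m,\qquad
\bm{y}=\bm{u}_0\bm{b}_1\bm{u}_1\cdots\bm{b}_m\bm{u}_m,
\end{equation}
where the \emph{windows} $\bm{a}_i,\bm{b}_i$ have length at most $R$ and may be empty.
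\end{definition}

\begin{definition}
Distinct sequences $\bm{X},\bm{Y}\in\Sigma_Q^n$ \emph{differ in $w$ bursts} if $\{j:X_j\ne Y_j\}$ is covered by $w$ sets of the form $\{j,j+1\}$. We denote by $h_w(n,Q)$ the least number of values of a function on $\Sigma_Q^n$ that separates all such pairs.
\end{definition}

\subsection{Reconstruction Codes}

For $\bm{x}\in\Sigma_q^n$, the ball $\mathcal{D}_t(\bm{x})$ consists of its subsequences of length $n-t$, and the ball $\mathcal{I}_t(\bm{x})$ consists of its supersequences of length $n+t$.

\begin{definition}
A set $\mathcal{C}\subseteq\Sigma_q^n$ is an \emph{$(n,q,N;\mathcal{B})$-reconstruction code} if $|\mathcal{B}(\bm{x})\cap\mathcal{B}(\bm{y})|<N$ for all distinct $\bm{x},\bm{y}\in\mathcal{C}$. Its \emph{redundancy} is $n\log q-\log|\mathcal{C}|$, and $\rho(n,q,N;\mathcal{B})$ is the least redundancy of such a code.
\end{definition}

\begin{problem}
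Given $q$, $t$ and $N$, find the coefficient of $\log n$ in $\rho(n,q,N;\mathcal{D}_t)$ and in $\rho(n,q,N;\mathcal{I}_t)$.
\end{problem}

\subsection{Our Contributions}

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $\mathcal{B}\in\{\mathcal{D}_3,\mathcal{I}_3\}$. Uniformly for $3\le N\le n/4$,
\[
\rho(n,q,N;\mathcal{B})=(2+o(1))\log n .
\]
\end{theorem}

The upper bound is one case of the following result.

\begin{theorem}\label{thm:upper}
Let $q,t\ge2$, $N\in\{1,2,3\}$ and $\mathcal{B}\in\{\mathcal{D}_t,\mathcal{I}_t\}$, and put $w=2t+1-N$. Then $\rho(n,q,N;\mathcal{B})\le(\gamma_w+o(1))\log n$, where
\[
\gamma_w=\begin{cases}w-2,&\text{if }w\in\{3,4,5\};\\ w-1,&\text{otherwise}.\end{cases}
\]
\end{theorem}

For $N=1$ and $t\ge3$, this is the coefficient of \cite{EnGad}. Further ranges in which we obtain the optimal coefficient are listed in Corollary \ref{cor:more}.

\section{The connection between reads and windows}\label{sec:windows}

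In this section, we show that the second and the third read each remove one window.

\begin{theorem}\label{thm:windows}
Let $t\ge2$ and $N\in\{1,2,3\}$. If distinct repeat-free sequences $\bm{x},\bm{y}\in\Sigma_q^n$ satisfy $|\mathcal{I}_t(\bm{x})\cap\mathcal{I}_t(\bm{y})|\ge N$, then $d_L(\bm{x},\bm{y})\le2t$ and they differ in $2t+1-N$ windows.
\end{theorem}

\begin{IEEEproof}
Fix an optimal alignment. Its cost $e$ is even and at most $2t$. Split the matched symbols into maximal intact substrings. Let $\bm{u}_0$ be the one preceding all unmatched symbols and $\bm{u}_m$ the one following them; either may be empty. Let $\bm{u}_1,\ldots,\bm{u}_{m-1}$ be those of the others that have length at least $(2t+1)k$. This gives a decomposition (\ref{eq:windows}) with windows of length $O(k)\le R$. Put $e_i=d_L(\bm{a}_i,\bm{b}_i)$. By optimality, $e_i\ge1$ and $\sum_ie_i=e$.

If $m\le2t-2$, we are done. Otherwise $m\in\{2t-1,2t\}$ and $e=2t$, and it suffices to prove that
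\begin{equation}\label{eq:count}
|\mathcal{I}_t(\bm{x})\cap\mathcal{I}_t(\bm{y})|\le2t+1-m .
\end{equation}
Any $\bm{z}$ in this intersection is a shortest common supersequence (SCS) of $\bm{x}$ and $\bm{y}$. Embed both sequences in $\bm{z}$, and match the symbols that occupy the same position. This is an alignment of cost $2t$. For $i\in[1,m-1]$, the copy of $\bm{u}_i$ in $\bm{x}$ therefore contains an intact substring of length $k$. As $\bm{y}$ is repeat-free, this substring is matched to the same part of the copy of $\bm{u}_i$ in $\bm{y}$.

Cut $\bm{x},\bm{y},\bm{z}$ just before each of these $m-1$ substrings. The $i$-th pieces of $\bm{x}$ and $\bm{y}$ are $\bm{s}\bm{a}_i\bm{p}$ and $\bm{s}\bm{b}_i\bm{p}$, where $\bm{s}$ is a suffix of $\bm{u}_{i-1}$ and $\bm{p}$ is a prefix of $\bm{u}_i$. The $i$-th piece of $\bm{z}$ is an SCS of these two, since otherwise $\bm{z}$ could be shortened. If two sequences begin with the same symbol, then each SCS consists of that symbol followed by an SCS of the remainders. The same holds at the right end. Consequently,
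\[
\bm{z}=\bm{u}_0\bm{z}_1\bm{u}_1\cdots\bm{z}_m\bm{u}_m,\qquad\text{where $\bm{z}_i$ is an SCS of $\bm{a}_i$ and $\bm{b}_i$.}
\]
If one of $\bm{a}_i,\bm{b}_i$ is a subsequence of the other, then $\bm{z}_i$ is unique. This covers $e_i=1$, as well as $e_i=2$ with unequal lengths. If $e_i=2$ and the lengths are equal, there are at most two choices, because distinct single-insertion balls share at most two elements \cite{Lev01}. When $m=2t$, all $e_i$ equal $1$. When $m=2t-1$, one of them equals $2$ and the others equal $1$. This proves (\ref{eq:count}).
\end{IEEEproof}

\section{The connection between windows and bursts}\label{sec:bursts}

An edit shifts all the symbols that follow it. The next theorem removes this effect at an arbitrarily small cost in the leading coefficient.

\begin{theorem}\label{thm:sync}
Fix $q,t,w$ and $0<\varepsilon<1$. There are an integer $Q=(\log n)^{O(1)}$ and a set $\mathcal{C}\subseteq\Sigma_q^n$ of repeat-free sequences, with redundancy at most
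\[
\log h_w(n,Q)+2t\varepsilon\log n+1,
\]
such that no two members of $\mathcal{C}$ at distance at most $2t$ differ in $w$ windows.
\end{theorem}

The proof has two parts. Lemma \ref{lem:reference} assigns a common reference to nearby sequences, and Lemma \ref{lem:encode} describes a sequence relative to its reference.

\subsection{Choosing the References}

Put $D=\lceil2/\varepsilon\rceil$. Split every $\bm{x}\in\Sigma_q^n$ at the same positions into blocks $\bm{x}^{(1)}\bm{x}^{(2)}\cdots$ with lengths in $[R,2R-1]$. We call $\bm{r}\in\Sigma_q^*$ \emph{suitable} for $\bm{x}$ if it has a factorization $\bm{r}^{(1)}\bm{r}^{(2)}\cdots$ with $d_L(\bm{x}^{(i)},\bm{r}^{(i)})\le D$ for every $i$.

\begin{lemma}\label{lem:reference}
There is a set $\mathcal{U}$ of at least $\frac12q^nn^{-2t\varepsilon}$ repeat-free sequences, with a suitable reference $\bm{r}(\bm{x})$ for each $\bm{x}\in\mathcal{U}$, such that $\bm{r}(\bm{x})=\bm{r}(\bm{y})$ whenever $\bm{x},\bm{y}\in\mathcal{U}$ and $d_L(\bm{x},\bm{y})\le2t$.
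\end{lemma}

\begin{IEEEproof}
Every sequence arises from a given $\bm{v}$ by deleting some symbols and inserting a sequence into each of the $|\bm{v}|+1$ gaps. Hence, for $0<\zeta<1/q$,
\begin{equation}\label{eq:gf}
\sum_{\bm{s}\in\Sigma_q^*}\zeta^{d_L(\bm{v},\bm{s})}\le(1+\zeta)^{|\bm{v}|}(1-q\zeta)^{-|\bm{v}|-1}.
\end{equation}
Put $\theta=n^{-\varepsilon}$, and define a probability distribution on $\Sigma_q^*$ by $K_{\bm{x}}(\bm{r})=\theta^{d_L(\bm{x},\bm{r})}/Z_{\bm{x}}$. The normalizing constant satisfies $1\le Z_{\bm{x}}<\infty$.

We first show that a sample from $K_{\bm{x}}$ is suitable with probability $1-o(1)$, uniformly in $\bm{x}$. By (\ref{eq:gf}) with $\zeta=2\theta$, the event $d_L(\bm{x},\bm{r})>n$ has probability at most $2^{-n}e^{O(\theta n)}=o(1)$. Now let $\bm{r}$ be unsuitable with $d_L(\bm{x},\bm{r})\le n$. An optimal alignment gives a factorization with $\sum_id_L(\bm{x}^{(i)},\bm{r}^{(i)})=d_L(\bm{x},\bm{r})$, in which some term $e=d_L(\bm{x}^{(i)},\bm{r}^{(i)})$ exceeds $D$. Replacing this $\bm{r}^{(i)}$ by $\bm{x}^{(i)}$ gives a sequence $\bm{r}'$ with $K_{\bm{x}}(\bm{r})\le\theta^eK_{\bm{x}}(\bm{r}')$ and $|\bm{r}'|\le2n$. The sequence $\bm{r}$ is determined by $\bm{r}'$, by one of at most $2nR$ substrings of $\bm{r}'$, and by the replacement for this substring. Applying (\ref{eq:gf}) with $\zeta=1/(qR)$, we see that all such $\bm{r}$ have total probability at most
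\[
2nR\max_{|\bm{v}|<2R}\ \sum_{\bm{s}:\,d_L(\bm{v},\bm{s})>D}\theta^{d_L(\bm{v},\bm{s})}
=O\big(nR\,(qR\theta)^D\big)=o(1).
\]

Next, let $E_{\bm{r}}$, $\bm{r}\in\Sigma_q^*$, be independent exponential random variables of rate one, and put $\eta=\theta^{2t}$. We say that $\bm{x}$ \emph{selects} $\bm{r}$ if
\begin{equation}\label{eq:select}
\frac{E_{\bm{r}}}{K_{\bm{x}}(\bm{r})}<\eta\,\frac{E_{\bm{r}'}}{K_{\bm{x}}(\bm{r}')}\qquad\text{for all }\bm{r}'\ne\bm{r}.
\end{equation}
Each $\bm{x}$ selects at most one sequence. The left side of (\ref{eq:select}) is exponential with rate $K=K_{\bm{x}}(\bm{r})$. The infimum of the right sides is an independent exponential variable with rate $(1-K)/\eta$. So $\bm{x}$ selects $\bm{r}$ with probability $K/(K+(1-K)/\eta)\ge\eta K$.

Let $\mathcal{U}$ consist of the repeat-free sequences that select a suitable reference. Its expected size is at least $(1-o(1))\eta q^n$, so we may fix an outcome with $|\mathcal{U}|\ge\eta q^n/2$. Suppose that $\bm{x}$ and $\bm{y}$ select different sequences $\bm{r}$ and $\bm{r}'$. Multiplying the two instances of (\ref{eq:select}) gives
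\[
\theta^{4t}>\frac{K_{\bm{x}}(\bm{r}')K_{\bm{y}}(\bm{r})}{K_{\bm{y}}(\bm{r}')K_{\bm{x}}(\bm{r})}\ge\theta^{2d_L(\bm{x},\bm{y})},
\]
where the last step is the triangle inequality. Hence $d_L(\bm{x},\bm{y})>2t$.
\end{IEEEproof}

\subsection{Describing a Sequence Relative to Its Reference}

\begin{lemma}\label{lem:encode}
There is an integer $Q=(\log n)^{O(1)}$ with the following property. For every $\bm{r}$, the repeat-free sequences for which $\bm{r}$ is suitable admit an injection $\Phi_{\bm{r}}$ into $\Sigma_Q^n$ such that, if $d_L(\bm{x},\bm{y})\le2t$ and $\bm{x},\bm{y}$ differ in $w$ windows, then $\Phi_{\bm{r}}(\bm{x}),\Phi_{\bm{r}}(\bm{y})$ differ in $w$ bursts.
\end{lemma}

\begin{IEEEproof}
We may assume that $\bm{r}$ is suitable for some sequence. Write $\bm{r}=\bm{s}_1\cdots\bm{s}_M$ with lengths in $[R,2R-1]$, so that $2\le M\le n$. For $j\in[1,M-1]$, let
\[
\mathcal{W}_j(\bm{x})=\{\bm{v}:\bm{v}\text{ is a substring of }\bm{x},\ d_L(\bm{v},\bm{s}_j\bm{s}_{j+1})\le10D\}.
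\]
Let $\bm{x}$ be repeat-free with $\bm{r}$ suitable for it. Concatenate the alignments of the pairs $\bm{x}^{(i)},\bm{r}^{(i)}$, and cut the result immediately after each of $\bm{s}_1,\ldots,\bm{s}_{M-1}$. Each $\bm{s}_j$ meets at most four of the factors $\bm{r}^{(i)}$, so each part involves at most five of the pairs. We obtain $\bm{x}=\bm{v}_1\cdots\bm{v}_M$ with $d_L(\bm{v}_j,\bm{s}_j)\le5D$. Thus $\bm{v}_j\bm{v}_{j+1}\in\mathcal{W}_j(\bm{x})$. If $p_j$ denotes the starting position of $\bm{v}_j$, then $p_{j+1}-p_j\ge R/2$. We establish four properties.

\emph{Location.} Let $\bm{y}\in\Sigma_q^n$ satisfy $d_L(\bm{x},\bm{y})\le2t$, and let $\bm{v}\in\mathcal{W}_j(\bm{y})$ occur in $\bm{y}$ at position $p$. Align $\bm{v}$ with $\bm{v}_j\bm{v}_{j+1}$ at cost at most $20D$, and align $\bm{y}$ with $\bm{x}$ at cost at most $2t$. Since $|\bm{v}|\ge(20D+2t+1)k$, some substring of $\bm{v}$ of length $k$ is intact in both alignments. Its two images in $\bm{x}$ coincide, because $\bm{x}$ is repeat-free. Therefore
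\begin{equation}\label{eq:location}
|p-p_j|\le20D+2t .
\end{equation}

\emph{Size.} Taking $\bm{y}=\bm{x}$ in (\ref{eq:location}) shows that $|\mathcal{W}_j(\bm{x})|=O(1)$. Only $R^{O(1)}$ sequences lie within distance $10D$ of $\bm{s}_j\bm{s}_{j+1}$. So, given $\bm{r}$ and $j$, there are $R^{O(1)}$ possibilities for the set $\mathcal{W}_j(\bm{x})$.

\emph{Injectivity.} Suppose that $\bm{y}$ is repeat-free and $\mathcal{W}_j(\bm{y})=\mathcal{W}_j(\bm{x})$ for all $j$. Then every $\bm{v}_j\bm{v}_{j+1}$ occurs in $\bm{y}$, and every $\bm{v}_j$ occurs there only once. These occurrences join up, so $\bm{x}$ is a substring of $\bm{y}$. Hence $\bm{x}=\bm{y}$.

\emph{Locality.} Suppose that $d_L(\bm{x},\bm{y})\le2t$, that (\ref{eq:windows}) holds, and that $\mathcal{W}_j(\bm{x})\ne\mathcal{W}_j(\bm{y})$. Some member of one of these sets occurs in only one of $\bm{x},\bm{y}$. Its occurrence is not contained in any $\bm{u}_i$, so it starts within $4R$ positions of the start of a window. The starts of $\bm{a}_i$ and $\bm{b}_i$ differ by at most $wR$. By (\ref{eq:location}), $p_j$ lies within $(w+5)R$ of the start of some $\bm{a}_i$. All such $j$ are therefore covered by $w$ intervals of $b=4(w+5)+1$ indices.

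Finally, define $\Phi_{\bm{r}}(\bm{x})$ by grouping $\mathcal{W}_1(\bm{x}),\mathcal{W}_2(\bm{x}),\ldots$ into consecutive $b$-tuples, encoding each tuple as one of $Q=R^{O(1)}$ symbols, and padding to length $n$. An interval of $b$ indices meets at most two consecutive tuples.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sync}]
Let $F$ be a function attaining $h_w(n,Q)$. Take for $\mathcal{C}$ a largest subset of $\mathcal{U}$ on which $F(\Phi_{\bm{r}(\bm{x})}(\bm{x}))$ is constant. Two members of $\mathcal{C}$ at distance at most $2t$ have the same reference. If they differed in $w$ windows, then $F$ would separate their images by Lemma \ref{lem:encode}.
\end{IEEEproof}

\section{Constructions of hash functions for bursts}\label{sec:hash}

\begin{theorem}\label{thm:hash}
If $w\ge2$ is fixed and $2\le Q\le(\log n)^{O(1)}$, then $h_w(n,Q)\le n^{\gamma_w+o(1)}$.
\end{theorem}

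The exponent $w-1$ follows from the greedy argument of Varshamov \cite{Varshamov}. Associate with a pair $\bm{X},\bm{Y}$ that differs in $w$ bursts the set of all $(j,X_j)$ and $(j,Y_j)$ with $X_j\ne Y_j$. Each $(j,u)$ lies in at most $n^{w-1}Q^{O(1)}$ of these sets. We can therefore choose vectors $\bm{g}_{j,u}$ one at a time, in a binary vector space of size $n^{w-1}Q^{O(1)}$, so that none of the sets has sum zero. Then $\sum_j\bm{g}_{j,X_j}$ is the required function.

The rest of this section proves the exponent $w-2$ for $w=3,4,5$. These cases are Lemmas \ref{lem:three}, \ref{lem:four} and \ref{lem:five}, respectively.

\subsection{Tools}

\subsubsection{Polynomial Weights}
Let $\Omega=\mathbb{Z}_3\times\Sigma_Q$. A \emph{shape} is a nonzero vector in $\{0,\pm1\}^\Omega$ with at most four nonzero entries. Note that proportional shapes are equal or opposite. For additive maps $c,c'$ from $\mathbb{Z}^\Omega$ to the polynomial ring $\mathbb{Z}[T]$, we write
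\[
\langle\tau,\sigma\rangle=c(\tau)c'(\sigma)-c'(\tau)c(\sigma).
\]

\begin{lemma}\label{lem:weights}
There are integers $\Delta=O(\log Q)$ and $H=2^{O(\Delta\log\Delta)}$ and additive maps $c,c':\mathbb{Z}^\Omega\to\mathbb{Z}[T]$ with the following properties.
\begin{itemize}
\item[(a)] For every shape $\tau$, the polynomials $c(\tau),c'(\tau)$ are nonzero, have degree at most $\Delta$, and have coefficients whose absolute values sum to at most $H$.
\item[(b)] If four shapes have sum zero and no two are opposite, then $\prod_{i=1}^4c(\tau_i)$ is negative at some real point.
\item[(c)] If shapes $\tau,\sigma$ are not proportional, then $\langle\tau,\sigma\rangle\ne0$.
\item[(d)] Any five pairwise non-proportional shapes can be numbered so that $\prod_{i=1}^4\langle\tau_5,\tau_i\rangle$ is negative at some real point.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
We first meet each single requirement of nonvanishing or negativity by integer-valued linear forms $f,f'$ in place of $c,c'$. For (a) and (c), this is clear. For the others, we use the following observation. If one of finitely many nonzero rational vectors is proportional to none of the rest, then the product of their images under a linear form changes sign as the form crosses a generic point of the corresponding hyperplane. The product is then negative on an open cone, and so for some integer form.

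In (b), some shape is proportional to none of the rest. Otherwise the four shapes would form two equal pairs, and the zero sum would make these pairs opposite. So the observation applies.

In (d), the shapes do not lie in a plane. Indeed, a plane projects injectively onto two coordinates, and $\{0,\pm1\}^2$ contains only four directions. By the Sylvester--Gallai theorem, a finite non-collinear set in real projective space has a line through exactly two of its points. So we can number the shapes so that the span of $\tau_4,\tau_5$ contains none of the other three. Apply the observation modulo $\tau_5$ to obtain $f'$ with $f'(\tau_5)=0$ and $\prod_{i\le4}f'(\tau_i)<0$. Any $f$ with $f(\tau_5)\ne0$ now meets the requirement.

Each requirement involves at most $20$ coordinates, and there are finitely many requirements up to renaming the coordinates. So there is an absolute constant $C$ such that uniformly random forms $f,f'$ with coefficients in $[-C,C]$ meet any given requirement with probability at least $(2C+1)^{-40}$. There are $Q^{O(1)}$ requirements. By the union bound, there is a list $(f_0,f_0'),\ldots,(f_\Delta,f_\Delta')$ with $2\le\Delta=O(\log Q)$ in which every requirement is met by some pair. Define
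\[
c(\tau)=\Delta!\sum_{i=0}^{\Delta}f_i(\tau)\prod_{l\in[0,\Delta]\setminus\{i\}}\frac{T-l}{i-l},
\]
and define $c'$ from the $f_i'$ in the same way. These polynomials have integer coefficients of the stated size. At $T=i$, they take the values $\Delta!f_i(\tau)$ and $\Delta!f_i'(\tau)$.
\end{IEEEproof}

\subsubsection{A Sphere of Polynomials}
Put $\lambda=\lceil(\log n)^{1/6}\rceil$. For a vector $A$ with entries in $\mathbb{Z}[T]$, let $\|A\|^2\in\mathbb{Z}[T]$ be the sum of the squares of its entries. Consider the $2^{\lambda^3}$ vectors in $\mathbb{Z}[T]^\lambda$ whose entries have degree less than $\lambda$ and coefficients in $[0,2^\lambda-1]$. On them, $\|A\|^2$ takes $2^{O(\lambda^2)}$ values. So it is constant on a subset $\mathcal{S}$ with $|\mathcal{S}|=2^{\lambda^3-O(\lambda^2)}$.

\begin{lemma}\label{lem:convex}
Let $m\ge2$, and let $A_1,\ldots,A_m\in\mathcal{S}$ and $b_1,\ldots,b_m\in\mathbb{Z}[T]$ satisfy $\sum_ib_i=0$ and $\sum_ib_iA_i=0$. If at some real point $m-1$ of the $b_i$ are nonzero and have the same sign, then $A_1=\cdots=A_m$. In particular, this conclusion holds when $m\le3$ and all $b_i$ are nonzero, and when $m=4$ and $\prod_ib_i$ is negative at some real point.
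\end{lemma}

\begin{IEEEproof}
Suppose that the hypothesis concerns $b_1,\ldots,b_{m-1}$. Since all $\|A_i\|^2$ are equal, expanding the squares gives the polynomial identity $\sum_{i<m}b_i\|A_i-A_m\|^2=0$. The common sign persists on an interval, and every entry of every $A_i-A_m$ must vanish there. These entries are therefore zero polynomials.
\end{IEEEproof}

\subsection{Constructions}

\subsubsection{Labels}
Let $g$ be the least integer with $|\mathcal{S}|^g\ge n+2$, so that $g\lambda^3=(1+o(1))\log n$. Using a Gray code, choose distinct $s_0,\ldots,s_{n+1}\in\mathcal{S}^g$ such that consecutive ones differ in exactly one of their $g$ \emph{components}.

Give each position $j$ a \emph{color} $\chi_j$ so that distinct positions $j,j'$ have different colors whenever $s_j,s_{j'}$ differ in at most five components. The greedy algorithm uses $2^{O(\lambda^3)}$ colors. Assign to each color $\chi$ a vector $\phi(\chi)\in\{0,1\}^{O(\lambda^3)}$ so that any four of these vectors are linearly independent over $\mathbb{F}_2$. They are then also independent over $\mathbb{Z}$, and hence over $\mathbb{Z}[T]$. We define the \emph{label}, the \emph{step} and the \emph{type} of a position by
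\[
a_j=(s_j,\phi(\chi_j))\in\mathbb{Z}[T]^G,\qquad
\delta_j=a_{j+1}-a_j,\qquad
\kappa_j=(j\bmod3,\ \chi_j,\ \delta_{j-1},\ \delta_j),
\]
where $G=g\lambda+O(\lambda^3)$. A step changes only one component of $s_j$, so there are $2^{O(\lambda^3)}$ types. Note that $\kappa_j$ determines $\chi_{j+1}$.

\subsubsection{Reduction to a Prime Field}
Put $\xi=8H^22^\lambda$ and $E=\lambda+2\Delta$, and choose a prime $P$ with $\xi^{GE}<P\le2\xi^{GE}$. Since $\Delta\log\Delta=o(\lambda)$, we have
\[
\log P=(1+o(1))\big(g\lambda^3+O(\lambda^5)\big)=(1+o(1))\log n .
\]
Define $\psi:\mathbb{Z}[T]^G\to\mathbb{F}_P$ by $\psi(A)=\sum_{l=1}^GA_l(\xi)\,\xi^{(l-1)E}\bmod P$. This map is additive, and $\psi(bA)=b(\xi)\psi(A)$ for $b\in\mathbb{Z}[T]$. Call $A$ \emph{small} if its entries have degree less than $E$ and coefficients of absolute value less than $\xi$. A nonzero small vector yields a nonzero integer of absolute value less than $P$. Hence
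\begin{equation}\label{eq:small}
A\text{ is small and }\psi(A)=0\quad\Longrightarrow\quad A=0 .
\end{equation}

\subsubsection{The Hash Functions}
For each type $\kappa$ and each $u\in\Sigma_Q$, choose a vector $\bm{g}_{\kappa,u}$ of length $O(\lambda^3)$ over $\mathbb{F}_{11}$ so that any $20$ of these vectors are linearly independent. Let $\bm{1}_{j,u}\in\mathbb{Z}^\Omega$ be the unit vector at $(j\bmod3,u)$. For $\bm{X}\in\Sigma_Q^n$, define
\begin{align*}
F_0(\bm{X})&=\sum_{j=1}^n\bm{g}_{\kappa_j,X_j},&
F_1(\bm{X})&=\sum_{j=1}^nc(\bm{1}_{j,X_j})(\xi)\,\psi(a_j),\\
F_2(\bm{X})&=\sum_{j=1}^nc(\bm{1}_{j,X_j})(\xi)\,\psi(a_j)^2,&
F_3(\bm{X})&=\sum_{j=1}^nc'(\bm{1}_{j,X_j})(\xi)\,\psi(a_j).
\end{align*}
The function $F_0$ takes $n^{o(1)}$ values, and each of the others takes at most $P=n^{1+o(1)}$ values. It remains to show that $(F_0,\ldots,F_{w-2})$ separates all pairs that differ in $w$ bursts, for $w=3,4,5$.

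\subsection{Characterization of a Collision}

Suppose that $\bm{X},\bm{Y}$ differ in $w\le5$ bursts and agree under $F_0$ and $F_1$. Partition $\mathcal{Z}=\{j:X_j\ne Y_j\}$ into $m\le w$ \emph{bursts} $B_1,\ldots,B_m$, each of the form $\{j\}$ or $\{j,j+1\}$. Put
\[
e_j=\bm{1}_{j,X_j}-\bm{1}_{j,Y_j},\qquad
\tau_i=\sum_{j\in B_i}e_j,\qquad
L_i=\sum_{j\in B_i}c(e_j)\,a_j .
\]
Each $e_j$ with $j\in\mathcal{Z}$ is a shape, and so is each $\tau_i$. Moreover, $\tau_i$ determines the residues modulo $3$ of the positions of $B_i$, their order, and the vector $e_j$ at each of them.

The difference $F_0(\bm{X})-F_0(\bm{Y})$ combines at most $20$ of the vectors $\bm{g}_{\kappa,u}$ with integer coefficients in $[-10,10]$. All these coefficients must vanish, that is,
\begin{equation}\label{eq:balance}
\sum_{j\in\mathcal{Z}:\ \kappa_j=\kappa}e_j=0\qquad\text{for every type }\kappa .
\end{equation}
In particular, no type occurs exactly once in $\mathcal{Z}$, and $\sum_i\tau_i=0$. The difference $F_1(\bm{X})-F_1(\bm{Y})$ is the image under $\psi$ of the small vector $\sum_iL_i$. By (\ref{eq:small}),
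\begin{equation}\label{eq:linear}
L_1+\cdots+L_m=0 .
\end{equation}

Let $J\subseteq[1,g]$ be the set of components in which $s_j$ and $s_{j+1}$ differ for some burst $\{j,j+1\}$. Then $|J|\le5$. Call two positions $j,j'$ \emph{close} if $s_j$ and $s_{j'}$ agree outside $J$. This is an equivalence relation, and distinct close positions have distinct colors. Each burst lies in one equivalence class, so we may also speak of close bursts. Since no type occurs exactly once,
\begin{equation}\label{eq:notclose}
\text{the bursts $B_1,\ldots,B_m$ are not all close.}
\end{equation}

For a component outside $J$, let $A_i\in\mathcal{S}$ be its common value on $B_i$. We suppress the component in the notation, since every statement about the $A_i$ below holds for each such component. Equation (\ref{eq:linear}) gives
\begin{equation}\label{eq:sphere}
\sum_{i=1}^mc(\tau_i)A_i=0,\qquad\sum_{i=1}^mc(\tau_i)=0 .
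\end{equation}

\subsection{Three and Four Bursts}

\begin{lemma}\label{lem:three}
The function $(F_0,F_1)$ separates all pairs that differ in three bursts.
\end{lemma}

\begin{IEEEproof}
Suppose not. Since the shapes have sum zero, $m\in\{2,3\}$. By (\ref{eq:sphere}) and Lemmas \ref{lem:weights}(a) and \ref{lem:convex}, all bursts are close. This contradicts (\ref{eq:notclose}).
\end{IEEEproof}

For four bursts, $F_0$ and $F_1$ force the bursts to come in two matching pairs.

\begin{claim}\label{cla:pairs}
If $m=4$, then the bursts can be numbered so that $\tau_2=-\tau_1$ and $\tau_4=-\tau_3$, and so that $\delta_j=\delta_{j'}$ whenever one of these two pairs has the form $\{j,j+1\},\{j',j'+1\}$.
\end{claim}

\begin{IEEEproof}
If no two shapes were opposite, then (\ref{eq:sphere}) and Lemmas \ref{lem:weights}(b) and \ref{lem:convex} would contradict (\ref{eq:notclose}). So we may assume that $\tau_2=-\tau_1$, and then $\tau_4=-\tau_3$.

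Suppose that the condition on the steps fails, say with $B_1=\{j,j+1\}$, $B_2=\{j',j'+1\}$ and $\delta_j\ne\delta_{j'}$. Since $j\equiv j'\pmod 3$, these four positions have four different types. Each of the types must recur in $B_3\cup B_4$. So $B_3$ and $B_4$ have two positions each, and each of the four types occurs exactly twice in $\mathcal{Z}$. Comparing residues, we see that the first positions of $B_3,B_4$ have the types $\kappa_j,\kappa_{j'}$, say in this order. The step inside $B_3$ is then $\delta_j$, so its second position has type $\kappa_{j+1}$ and not $\kappa_{j'+1}$. By (\ref{eq:balance}), $\tau_3=-\tau_1$. Likewise, $\tau_4=-\tau_2$, and the step inside $B_4$ is $\delta_{j'}$. The pairs $B_1,B_3$ and $B_2,B_4$ are as required.
\end{IEEEproof}

\begin{lemma}\label{lem:four}
The function $(F_0,F_1,F_2)$ separates all pairs that differ in four bursts.
\end{lemma}

\begin{IEEEproof}
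Suppose not. By Lemma \ref{lem:three}, $m=4$. Number the bursts as in Claim \ref{cla:pairs}, and put $\alpha=c(\tau_1)$ and $\beta=c(\tau_3)$. Let $j,j'$ be the first positions of $B_1,B_2$. Put $\mu=c(e_{j+1})\delta_j$ if $|B_1|=2$, and $\mu=0$ otherwise. Then
\[
L_1=\alpha a_j+\mu,\qquad L_2=-\alpha a_{j'}-\mu .
\]
In the contribution of $B_1\cup B_2$ to $F_2(\bm{X})-F_2(\bm{Y})$, the terms containing $\psi(\delta_j)^2$ cancel. What remains is
\[
\alpha(\xi)\big(\psi(a_j)^2-\psi(a_{j'})^2\big)+2\psi(\mu)\psi(a_j-a_{j'})=\psi(a_j-a_{j'})\,\psi(L_1-L_2).
\]
After multiplication by $\alpha(\xi)$, this equals $\psi(L_1+L_2)\psi(L_1-L_2)$. The same computation applies to $B_3\cup B_4$, and $L_3+L_4=-(L_1+L_2)$ by (\ref{eq:linear}). Multiplying $F_2(\bm{X})-F_2(\bm{Y})=0$ by $\alpha(\xi)\beta(\xi)$ thus gives
\[
\psi(L_1+L_2)\cdot\psi\big(\beta(L_1-L_2)-\alpha(L_3-L_4)\big)=0 .
\]
Both arguments of $\psi$ are small, and $L_1+L_2=\alpha(a_j-a_{j'})\ne0$. As $\mathbb{F}_P$ is a field, (\ref{eq:small}) shows that the second argument is zero. Eliminating $L_4$ by (\ref{eq:linear}), we obtain
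\begin{equation}\label{eq:threeterm}
(\beta-\alpha)L_1-(\beta+\alpha)L_2=2\alpha L_3 .
\end{equation}
There are two cases.
\begin{itemize}
\item If $\beta\ne\pm\alpha$, restrict (\ref{eq:threeterm}) to a component outside $J$ and divide by $\alpha$. This gives $(\beta-\alpha)A_1+(\beta+\alpha)A_2-2\beta A_3=0$. The three coefficients are nonzero and have sum zero, so $A_1=A_2=A_3$ by Lemma \ref{lem:convex}. Then (\ref{eq:sphere}) gives $A_4=A_3$, which contradicts (\ref{eq:notclose}).
\item If $\beta=\pm\alpha$, then (\ref{eq:threeterm}) says that $L_i+L_3=0$, where $i\in\{1,2\}$ satisfies $c(\tau_i)=-\beta$. The components outside $J$ show that $B_i$ and $B_3$ are close. So the at most four positions of $B_i\cup B_3$ have distinct colors. The last coordinates of $L_i+L_3=0$ read $\sum_{l\in B_i\cup B_3}c(e_l)\phi(\chi_l)=0$. Since every $c(e_l)$ is nonzero, this contradicts the independence of the vectors $\phi(\chi_l)$.
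\end{itemize}
Both cases are impossible, and the lemma follows.
\end{IEEEproof}

\subsection{Five Bursts}

This subsection is needed only for the case of three errors and two reads.

\begin{claim}\label{cla:adjacent}
Let $\{j,j+1\}$ be a burst, and let $j',j''\in\mathcal{Z}$ be close positions with $\kappa_{j'}=\kappa_j$ and $\chi_{j''}=\chi_{j+1}$. Then $j''=j'+1$.
\end{claim}

\begin{IEEEproof}
Since $\delta_{j'}=\delta_j$, the position $j'+1$ is close to $j'$, and hence to $j''$. Its color is $\chi_{j+1}=\chi_{j''}$. Close positions of the same color are equal.
\end{IEEEproof}

\begin{lemma}\label{lem:five}
The function $(F_0,F_1,F_2,F_3)$ separates all pairs that differ in five bursts.
\end{lemma}

\begin{IEEEproof}
Suppose not. By Lemma \ref{lem:four}, $m=5$, and $\mathcal{Z}$ cannot be covered by four bursts. Agreement under $F_3$ gives (\ref{eq:sphere}) with $c'$ in place of $c$. Hence, for every shape $\tau$,
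\begin{equation}\label{eq:eliminate}
\sum_{i=1}^5\langle\tau,\tau_i\rangle A_i=0,\qquad\sum_{i=1}^5\langle\tau,\tau_i\rangle=0 .
\end{equation}
If the shapes are pairwise non-proportional, number them as in Lemma \ref{lem:weights}(d) and take $\tau=\tau_5$. Lemma \ref{lem:convex} gives $A_1=\cdots=A_4$, and then (\ref{eq:sphere}) gives $A_5=A_1$. This contradicts (\ref{eq:notclose}).

Otherwise, choose a shape $\tau$ for which $I=\{i:\tau_i=\pm\tau\}$ has at least two elements. Write $\tau_i=\epsilon_i\tau$ for $i\in I$. The zero sum of the shapes excludes $|I|=4$ and $|I|=5$. By (\ref{eq:eliminate}) and Lemmas \ref{lem:weights}(c) and \ref{lem:convex}, the two or three bursts outside $I$ are close. Let $U$ be their union, and let $A$ be their common value of $A_i$. The positions of $U$ have distinct colors, and (\ref{eq:sphere}) becomes
\[
\sum_{i\in I}\epsilon_i(A_i-A)=0 .
\]
Up to renumbering and a change of the sign of $\tau$, there are three cases.
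\begin{itemize}
\item All $\epsilon_i$ are equal. By Lemma \ref{lem:convex}, all five bursts are close, which contradicts (\ref{eq:notclose}).
\item $I=\{1,2\}$ and $\epsilon_1=-\epsilon_2$. Then $B_1$ and $B_2$ are close, so the positions of $B_1\cup B_2$ have distinct colors. By (\ref{eq:balance}), equality of types is a bijection between $B_1\cup B_2$ and $U$. By Claim \ref{cla:adjacent}, $U$ is covered by two bursts. So $\mathcal{Z}$ is covered by four, a contradiction.
\item $I=\{1,2,3\}$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1)$. The first positions $j_1,j_2,j_3$ of these bursts have the same residue, and $e_{j_1}=e_{j_2}=-e_{j_3}$. The set $U$ has at most two positions of this residue, and at most one position of each type. By (\ref{eq:balance}), the types of $j_1,j_2,j_3$ are therefore not all different. Nor can $\kappa_{j_1}=\kappa_{j_2}\ne\kappa_{j_3}$ hold, because one position cannot cancel $2e_{j_1}$. So we may assume that $\kappa_{j_2}=\kappa_{j_3}$. Then $U$ has exactly one position of this residue, and its type is $\kappa_{j_1}$.

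If the three bursts have second positions, the same argument applies to those. Since $\chi_{j_2+1}=\chi_{j_3+1}$, it shows that $U$ has exactly one position of the next residue, and that its color is $\chi_{j_1+1}$. By (\ref{eq:balance}), $U$ has no position of a residue absent from $B_1$. So $U$ is a single burst by Claim \ref{cla:adjacent}, and $\mathcal{Z}$ is again covered by four bursts.
\end{itemize}
This proves the lemma, and with it Theorem \ref{thm:hash}.
\end{IEEEproof}

\section{The redundancy of reconstruction codes}\label{sec:main}

\subsection{The Upper Bound}

\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Fix $0<\varepsilon<1$, and let $\mathcal{C}$ be the set given by Theorem \ref{thm:sync} for $w=2t+1-N$. By Theorem \ref{thm:windows}, it is an $(n,q,N;\mathcal{I}_t)$-reconstruction code. By Theorem \ref{thm:hash}, its redundancy is at most $(\gamma_w+2t\varepsilon+o(1))\log n$. As $\varepsilon$ is arbitrary, the bound for insertions follows. The bound for deletions then follows from (\ref{eq:connection}).
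\end{IEEEproof}

\subsection{The Lower Bound}

The converse is the sphere-packing argument of Levenshtein \cite{Lev66}, applied at a smaller radius.

\begin{lemma}\label{lem:lower}
Let $1\le\ell\le t$ and $\mathcal{B}\in\{\mathcal{D}_t,\mathcal{I}_t\}$. If $N\le\binom{\lceil n/4\rceil}{t-\ell}$, then $\rho(n,q,N;\mathcal{B})\ge\ell\log n-O(1)$.
\end{lemma}

\begin{IEEEproof}
By (\ref{eq:connection}), it suffices to consider an $(n,q,N;\mathcal{D}_t)$-reconstruction code $\mathcal{C}$. A sequence with $r$ runs has at least $\binom{r-s+1}{s}$ elements in its $s$-deletion ball \cite{Lev66}. By the Chernoff bound, at most $q^n2^{-\Omega(n)}$ sequences have fewer than $n/3$ runs.

Suppose that two codewords with at least $n/3$ runs share a subsequence $\bm{z}$ of length $n-\ell$. Then $\bm{z}$ has at least $n/3-2\ell$ runs. Their $t$-deletion balls both contain $\mathcal{D}_{t-\ell}(\bm{z})$, which has at least $\binom{\lceil n/4\rceil}{t-\ell}\ge N$ elements, a contradiction. So the $\ell$-deletion balls of these codewords are disjoint, and
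\[
|\mathcal{C}|\le q^{n-\ell}\Big/\binom{\lceil n/4\rceil}{\ell}+q^n2^{-\Omega(n)}=O(q^n/n^\ell).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:upper} with $t=N=3$ has $w=4$ and $\gamma_w=2$. This gives the upper bound for all $N\ge3$, since $\rho$ is non-increasing in $N$. Lemma \ref{lem:lower} with $t=3$ and $\ell=2$ gives the lower bound for all $N\le n/4$.
\end{IEEEproof}

\begin{corollary}\label{cor:more}
Let $q\ge2$ and $\mathcal{B}\in\{\mathcal{D}_t,\mathcal{I}_t\}$.
\begin{itemize}
\item If $t=2$, then $\rho(n,q,N;\mathcal{B})$ equals $(2+o(1))\log n$ for $N=1$, and $(1+o(1))\log n$ for $2\le N\le n/4$.
\item If $t\ge3$, then there is a constant $C$ such that $\rho(n,q,N;\mathcal{B})=(2+o(1))\log n$ for $Cn^{t-3}\le N\le\binom{\lceil n/4\rceil}{t-2}$.
\end{itemize}
\end{corollary}

\begin{IEEEproof}
All lower bounds follow from Lemma \ref{lem:lower}. For $t=2$, the upper bounds are the cases $w=4$ and $w=3$ of Theorem \ref{thm:upper}. For $t\ge3$, apply (\ref{eq:Sala}) with $\ell=3$ to the code obtained for $t=2$ and $N=1$, and then use (\ref{eq:connection}).
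\end{IEEEproof}

\begin{remark}
Our results are existential, because Lemma \ref{lem:reference} gives no efficient way to find the reference. They also leave the coefficient of $\log n$ undetermined in the remaining cases with constant $N$. For $t=3$ and $N=2$, we only show that it lies between $2$ and $3$. For $t\ge4$ and constant $N\ge3$, we only show that it lies between $t-1$ and $2t-3$. By the proof of Lemma \ref{lem:lower}, attaining $t-1$ there would yield $(t-1)$-deletion correcting codes that meet the sphere-packing bound to first order.
\end{remark}

\end{document}
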